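\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\energy}{\mathcal E}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Imag}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremFO}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the boundedness criterion for nonnegative kernels]{A short proof of the boundedness criterion for nonnegative kernels on regular curves in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the kernels
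\[
K_\Phi(p)=\|p\|^{-1}\,\Phi\bigl(|z|^{1/2}/\|p\|\bigr),\qquad p=(x,y,z)\ne0,
\]
on the first Heisenberg group, with $\Phi$ nonnegative and nondecreasing. For continuous $\Phi$, L.~Zhang recently showed that the condition $\Phi(u)=O(u^4)$ is necessary for $L^2$-boundedness on all regular curves, and even on all horizontal lifts of $C^1$ graphs of small slope. Its sufficiency comes from a theorem of F\"assler and Orponen.

We give a short proof of Zhang's theorem. Using only Parseval's identity and the Cauchy--Schwarz inequality, we bound the energy of a lifted graph from below in terms of the Fourier coefficients of its slope at the frequencies $3^n$. A uniformly convergent sum of finite Riesz products is then the slope of a $C^1$ counterexample. Continuity of $\Phi$ plays no role.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

In the plane, the $L^2$-boundedness of the Cauchy transform is tied to curvature and rectifiability \cite{MV,MMV}, and it depends on the cancellation in the kernel. Chousionis and Li \cite{CL} discovered that in the Heisenberg group a kernel of constant sign can be bounded on all regular curves, provided that it vanishes fast enough along the horizontal plane. Zhang \cite{Zhang} found the exact rate of vanishing that is required. The purpose of this paper is to give a simpler proof of that result.

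Let $\HH$ be the first Heisenberg group, that is, $\R^3$ with the product and norm
\[
(x,y,z)\cdot(x',y',z')=\bigl(x+x',\,y+y',\,z+z'+\tfrac12(xy'-yx')\bigr),
\quad
\|(x,y,z)\|=\bigl((x^2+y^2)^2+z^2\bigr)^{1/4}.
\]
Balls and the Hausdorff measure $\cH^1$ refer to the metric $d(p,q)=\|p^{-1}q\|$. A set $E$ is \emph{$1$-Ahlfors regular} with constant $C$ if $r/C\le\cH^1(E\cap B(p,r))\le Cr$ whenever $p\in E$ and $0<r\le\diam E$. A \emph{regular curve} is a closed $1$-Ahlfors regular set which is a Lipschitz image of a closed subinterval of $\R$.

To a nondecreasing function $\Phi:[0,1]\to[0,\infty)$ we associate the kernel
\[
K_\Phi(p)=\frac1{\|p\|}\,\Phi\!\left(\frac{|z|^{1/2}}{\|p\|}\right),\qquad p=(x,y,z)\ne0.
\]
When $\Phi(u)=u^\alpha$ with $\alpha>0$, we write $K_\alpha$; these are the kernels of \cite{CL}. For $K=K_\Phi$ and a regular curve $E$, the operator $T_{K,E}$ is called \emph{bounded} if the truncations
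\[
T_{K,E,\varepsilon}\varphi(p)=\int_{\{q\in E:\,d(p,q)>\varepsilon\}}K(p^{-1}q)\varphi(q)\,d\cH^1(q)
\]
are bounded on $L^2(E)=L^2(\cH^1|_E)$ uniformly in $\varepsilon>0$.

Boundedness of $T_{K_8,E}$ on regular curves was proved in \cite{CL}. F\"assler and Orponen lowered the exponent to $4$; see Remark~\ref{rem:norm} for their conventions.

\begin{theoremFO}[{\cite[Theorem 1.7]{FO}}]
If $E\subset\HH$ is a regular curve, then $T_{K_4,E}$ is bounded.
\end{theoremFO}

In the other direction, Chousionis, Li and Zhang \cite{CLZ} gave counterexamples for $0<\alpha<2$, and Zhang \cite{Zhang} reached every $\alpha<4$. Both papers use horizontal lifts of planar graphs. Given a real function $g\in C([0,1])$, called the \emph{planar slope}, let
\[
f(t)=\int_0^tg(u)\,du,\qquad z(t)=\frac12\int_0^t\bigl(ug(u)-f(u)\bigr)\,du,\qquad \gamma_g(t)=(t,f(t),z(t)).
\]
Then $\gamma_g$ is a horizontal $C^1$ curve lying above the graph of $f$. We denote its image by $E_g=\gamma_g([0,1])$ and define its \emph{energy} by
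\[
\energy_K(E_g)=\iint_{\{(p,q)\in E_g\times E_g:\,p\ne q\}}K(p^{-1}q)\,d\cH^1(q)\,d\cH^1(p).
\]
By monotone convergence, this equals $\lim_{\varepsilon\downarrow0}\langle T_{K,E_g,\varepsilon}1,1\rangle$. Since $E_g$ has finite measure, infinite energy forces $T_{K,E_g}$ to be unbounded.

The first result is \cite[Theorem 1.3]{Zhang}. There $\Phi$ is also assumed to be continuous with $\Phi(0)=0$, which our proof does not need.

\begin{theorem}\label{thm:criterion}
For a nondecreasing function $\Phi:[0,1]\to[0,\infty)$, these three conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\limsup_{u\downarrow0}\Phi(u)/u^4<\infty$.
\item On each regular curve $E$, the operator $T_{K_\Phi,E}$ is bounded.
\item For some $\eta\in(0,1]$, the operator $T_{K_\Phi,E_g}$ is bounded whenever $g\in C([0,1])$ and $\|g\|_\infty\le\eta$.
\end{enumerate}
Moreover, if \textup{(i)} is false and $\eta\in(0,1]$, then $\energy_{K_\Phi}(E_g)=\infty$ for some $g\in C([0,1])$ with $\|g\|_\infty\le\eta$. The curve $E_g$ is $1$-Ahlfors regular with constant $4$.
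\end{theorem}

The same argument gives \cite[Theorem 1.4]{Zhang}, in which one curve serves for all exponents below $4$. Here the slope can be written in closed form.

\begin{theorem}\label{thm:powers}
Let $\eta\in(0,1]$ and
\begin{equation}\label{eq:explicit}
g(t)=\eta\sum_{j=1}^\infty2^{-j-1}\,\Imag\prod_{n=1}^{2^{j^2}}\Bigl(1+i\,2^{-j^2/2}\cos(4\pi3^nt)\Bigr).
\end{equation}
Then $g$ is continuous, $\|g\|_\infty\le\eta$, and $\energy_{K_\alpha}(E_g)=\infty$ for all $\alpha\in(0,4)$. Hence $T_{K_\alpha,E_g}$ is bounded if and only if $\alpha\ge4$.
\end{theorem}

As in \cite{Zhang}, the boundedness assertions are immediate from Theorem~A. The substance of both theorems is the existence of the counterexamples, and we prove this without quoting any earlier result.

Let us compare the two proofs. Zhang takes the slope $\eta\sin\sum_na_nr_{k_n}$, where the $r_k$ are Rademacher functions, and bounds the third coordinate of $\gamma_g(s)^{-1}\gamma_g(t)$ from below \emph{at every point} of certain rectangles. This calls for a computation of conditional expectations, a selection of good intervals, and a separation of scales to control the finer oscillations. That slope is discontinuous, so it is then smoothed, rescaled and glued.

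We estimate the same coordinate only \emph{on average}. For fixed $t-s$ it is a convolution with $g$, so a single Fourier coefficient of $g$ bounds its $L^1$ norm from below, whatever the other coefficients are. Together with an $L^2$ upper bound, this shows that for periodic $g$ with $\|g\|_\infty\le1$,
\[
|\widehat g(3^n)|\ge a\ \text{ for }1\le n\le N
\quad\Longrightarrow\quad
\energy_{K_\Phi}(E_g)\ge cN^2a^2\,\Phi(c\sqrt a).
\]
A bounded trigonometric polynomial can satisfy the hypothesis with $a$ of order $N^{-1/2}$, which accounts for the exponent $4$. The polynomials we use have nonnegative coefficients at all the frequencies $3^n$, so we may simply add them. None of the steps listed in the previous paragraph is needed.

The ingredients have a long history. Our polynomials are the imaginary Riesz products used by Salem and Zygmund \cite{SZ} to prove a theorem of Banach \cite{Banach} on lacunary Fourier coefficients of continuous functions; see also \cite{Fournier}. The $L^2$ bound is a standard square function estimate, of the kind used for Lipschitz graphs in \cite{Jones,MV}. The comparison of first and second moments is the argument of Paley and Zygmund \cite[Chapter V]{Zygmund}. From \cite{Zhang} we take the description of the curves by their slopes, the content of Section~\ref{sec:lifts}, and the idea of a bounded slope whose oscillations are merely square summable. Indeed, for finite sums with small $a_n$,
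\[
\sin\sum_na_nr_{k_n}=\Bigl(\prod_n\cos a_n\Bigr)\Imag\prod_n(1+ir_{k_n}\tan a_n),
\]
so Zhang's slope is a dyadic relative of ours. Related multiscale curves in $\HH$ go back to Juillet \cite{Juillet}. Our contribution is the averaged energy estimate and the shorter argument that it permits.

Section~\ref{sec:lifts} expresses a lower bound for the energy through the slope. Section~\ref{sec:slope} defines the slopes, Section~\ref{sec:energy} proves the implication displayed above, and Section~\ref{sec:proofs} deduces the two theorems.

\section{Horizontal lifts}\label{sec:lifts}

This section contains all the Heisenberg geometry that we need. For a slope $g$, put
\begin{equation}\label{eq:W}
W(s,h)=\int_0^1\bigl(v-\tfrac12\bigr)g(s+hv)\,dv.
\end{equation}
We regard $W$ as a function on the square $Q=(0,\tfrac12]^2$, which we equip with the measure
\[
d\nu=2\,ds\,\frac{dh}h.
\]
The next lemma, a variant of \cite[Lemma 2.1]{Zhang}, reduces our task to showing that $|W|$ is large on a set of large $\nu$-measure.

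\begin{lemma}\label{lem:lift}
If $g\in C([0,1])$ and $\|g\|_\infty\le1$, then $E_g$ is a compact regular curve with regularity constant $4$. For every nondecreasing $\Phi:[0,1]\to[0,\infty)$,
\begin{equation}\label{eq:reduction}
\energy_{K_\Phi}(E_g)\ge\frac14\int_Q\Phi\bigl(\tfrac12|W|^{1/2}\bigr)\,d\nu.
\end{equation}
\end{lemma}

\begin{proof}
The third coordinate of $\gamma_g(s)^{-1}\gamma_g(t)$ is
\[
z(t)-z(s)+\tfrac12\bigl(tf(s)-sf(t)\bigr)=\int_s^t\Bigl(u-\frac{s+t}2\Bigr)g(u)\,du.
\]
The equality holds because both sides vanish at $t=s$ and have $t$-derivative $\frac12\bigl((t-s)g(t)-f(t)+f(s)\bigr)$. Thus, for $0\le s<s+h\le1$,
\[
p:=\gamma_g(s)^{-1}\gamma_g(s+h)=\bigl(h,\ f(s+h)-f(s),\ h^2W(s,h)\bigr).
\]
Since $|f(s+h)-f(s)|\le h$ and $|W|\le1$, we get
\begin{equation}\label{eq:pointwise}
h\le\|p\|\le2h,\qquad\text{and hence}\qquad K_\Phi(p)\ge\frac1{2h}\,\Phi\bigl(\tfrac12|W(s,h)|^{1/2}\bigr).
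\end{equation}
In particular $\gamma_g$ is $2$-Lipschitz with a $1$-Lipschitz inverse, so $|S|\le\cH^1(\gamma_g(S))\le2|S|$ for Borel sets $S\subset[0,1]$. A ball centered on $E_g$ of radius $r\le\diam E_g\le2$ has a preimage of measure between $r/2$ and $2r$, which gives the regularity. Finally, $\cH^1|_{E_g}$ dominates the image of Lebesgue measure under $\gamma_g$, so integrating the kernel bound in \eqref{eq:pointwise} over $Q$ with respect to $ds\,dh$ gives \eqref{eq:reduction}.
\end{proof}

\section{A continuous planar slope with large lacunary coefficients}\label{sec:slope}

We now construct the slopes. They will be restrictions to $[0,1]$ of functions of period $\frac12$, for which we use the notation
\[
e_k(t)=e^{4\pi ikt},\qquad\widehat g(k)=2\int_0^{1/2}g(t)\,e_{-k}(t)\,dt,\qquad k\in\mathbb Z.
\]
The building blocks are the real trigonometric polynomials
\[
P_N(t)=2\Imag\prod_{n=1}^N\Bigl(1+\frac i{\sqrt N}\cos(4\pi3^nt)\Bigr),\qquad N\ge1.
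\]
We recall their two classical properties, with proof.

\begin{lemma}\label{lem:riesz}
We have $\|P_N\|_\infty\le4$. The coefficient $\widehat P_N(3^n)$ equals $N^{-1/2}$ for $1\le n\le N$ and $0$ for $n>N$.
\end{lemma}

\begin{proof}
The product has modulus at most $(1+1/N)^{N/2}<\sqrt e<2$. Next, $iP_N=\Pi_+-\Pi_-$, where
\[
\Pi_\pm=\prod_{n=1}^N\Bigl(1\pm\frac i{2\sqrt N}\,(e_{3^n}+e_{-3^n})\Bigr).
\]
Multiplying out gives one term of frequency $\sum_n\tau_n3^n$ for each $\tau\in\{-1,0,1\}^N$. An integer has only one expansion in base $3$ with digits $-1,0,1$. Therefore $\widehat\Pi_\pm(3^n)$ equals $\pm i/(2\sqrt N)$ for $1\le n\le N$ and $0$ for $n>N$.
\end{proof}

Given $\eta\in(0,1]$ and any positive integers $N_1,N_2,\dots$, define
\begin{equation}\label{eq:slope}
g=\sum_{j=1}^\infty\eta_jP_{N_j},\qquad\eta_j=2^{-j-2}\eta.
\end{equation}
By Lemma~\ref{lem:riesz}, the series converges uniformly, so $g$ is continuous, and $\|g\|_\infty\le\eta$. Each summand has a nonnegative coefficient at each frequency $3^n$, $n\ge1$. Consequently, for every $j$,
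\begin{equation}\label{eq:coefficients}
\widehat g(3^n)\ge\eta_jN_j^{-1/2}\qquad\text{for }1\le n\le N_j.
\end{equation}

\section{The energy lower bound}\label{sec:energy}

The main step converts lower bounds for Fourier coefficients into a lower bound for the energy. It does not use the particular form \eqref{eq:slope} of the slope.

\begin{proposition}\label{prop:energy}
There is an absolute constant $c\in(0,1]$ with the following property. Let $g$ be real, continuous and $\frac12$-periodic, with $\|g\|_\infty\le1$. Suppose that $N\ge1$, $0<a\le1$, and $|\widehat g(3^n)|\ge a$ for $1\le n\le N$. Then, for every nondecreasing $\Phi:[0,1]\to[0,\infty)$,
\[
\energy_{K_\Phi}(E_g)\ge cN^2a^2\,\Phi(c\sqrt a).
\]
\end{proposition}

\begin{proof}
For fixed $h$, formula \eqref{eq:W} defines a $\frac12$-periodic function $W(\cdot,h)$. Its $k$th Fourier coefficient is $m(kh)\,\widehat g(k)$, where
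\[
m(\xi)=\int_0^1\bigl(v-\tfrac12\bigr)e^{4\pi i\xi v}\,dv.
\]
The function $m$ is smooth, $|m|$ is even, and $m(0)=0$. Integration by parts gives $m(\xi)=O(1/|\xi|)$ and $m(\frac12)=1/(2\pi i)$. Hence the absolute constants
\[
A=\int_0^\infty|m(\xi)|^2\,\frac{d\xi}\xi,\qquad B=\int_{1/3}^1|m(\xi)|\,\frac{d\xi}\xi
\]
are finite and positive. By Parseval's identity,
\begin{equation}\label{eq:L2}
\int_Q|W|^2\,d\nu=\sum_{k\ne0}|\widehat g(k)|^2\int_0^{1/2}|m(kh)|^2\,\frac{dh}h\le A\|g\|_\infty^2\le A.
\end{equation}

Let $R=(0,\frac12]\times(3^{-N-1},3^{-1}]$, so that $\nu(R)=N\log3\le2N$. A Fourier coefficient is at most the mean of the modulus of the function, and so
\[
2\int_0^{1/2}|W(s,h)|\,ds\ge a\,|m(3^nh)|\qquad\text{for }1\le n\le N.
\]
Using the $n$th of these inequalities for $3^{-n-1}<h\le3^{-n}$, we obtain
\begin{equation}\label{eq:L1}
\int_R|W|\,d\nu\ge a\sum_{n=1}^N\int_{3^{-n-1}}^{3^{-n}}|m(3^nh)|\,\frac{dh}h=BNa.
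\end{equation}

Let $F$ be the subset of $R$ on which $|W|\ge Ba/4$. The integral of $|W|$ over $R\setminus F$ is at most $BNa/2$. By \eqref{eq:L1}, the Cauchy--Schwarz inequality and \eqref{eq:L2},
\[
\frac{BNa}2\le\int_F|W|\,d\nu\le\sqrt{A\,\nu(F)}.
\]
Put $c=\min\{1,\,B^2/(16A),\,\sqrt B/4\}$. Then $\frac14\nu(F)\ge cN^2a^2$, and $\frac12|W|^{1/2}\ge c\sqrt a$ on $F$. Restricting the integral in \eqref{eq:reduction} to $F$ finishes the proof.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

It remains to choose the integers $N_j$. Whatever the choice, \eqref{eq:coefficients} and Proposition~\ref{prop:energy} show that the slope \eqref{eq:slope} satisfies
\begin{equation}\label{eq:final}
\energy_{K_\Phi}(E_g)\ge c\,\eta_j^2N_j\,\Phi\bigl(c\,\eta_j^{1/2}N_j^{-1/4}\bigr)\qquad\text{for every }j\ge1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Assume (i). As $\Phi$ is nondecreasing, there is a constant $C$ with $\Phi(u)\le Cu^4$ on all of $[0,1]$. Then $|T_{K_\Phi,E,\varepsilon}\varphi|\le C\,T_{K_4,E,\varepsilon}|\varphi|$, and Theorem~A gives (ii). By Lemma~\ref{lem:lift}, (ii) implies (iii).

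Now assume that (i) is false, and let $\eta\in(0,1]$. For each $j$, pick $u_j\in(0,c\,\eta_j^{1/2}]$ with $\Phi(u_j)/u_j^4\ge j/\eta_j^4$, and set
\[
N_j=\bigl\lfloor c^4\eta_j^2/u_j^4\bigr\rfloor\ge1.
\]
Then $c\,\eta_j^{1/2}N_j^{-1/4}\ge u_j$ and $N_j\ge c^4\eta_j^2/(2u_j^4)$. So \eqref{eq:final} yields
\[
\energy_{K_\Phi}(E_g)\ge\frac{c^5}2\,\eta_j^4\,\frac{\Phi(u_j)}{u_j^4}\ge\frac{c^5}2\,j\qquad\text{for every }j,
\]
and the energy is infinite. The slope $g$ is continuous with $\|g\|_\infty\le\eta$, and Lemma~\ref{lem:lift} gives the regularity of $E_g$. Since $\eta$ was arbitrary, (iii) is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
The function \eqref{eq:explicit} is the slope \eqref{eq:slope} with $N_j=2^{j^2}$. For $\Phi(u)=u^\alpha$, the right side of \eqref{eq:final} equals
\[
c^{1+\alpha}\,(2^{-j-2}\eta)^{2+\alpha/2}\;2^{(1-\alpha/4)j^2},
\]
which tends to infinity with $j$ when $\alpha<4$. For $\alpha\ge4$, the operator is bounded by Theorem~\ref{thm:criterion}.
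\end{proof}

\begin{remark}\label{rem:norm}
In \cite{FO}, Theorem~A is proved for the maximal truncations and with a different homogeneous norm, comparable to ours. The choice of norm is immaterial. Indeed, $K_4(p^{-1})=K_4(p)\ge0$, so by monotone convergence $T_{K_4,E}$ is bounded exactly when
\[
\iint_{p\ne q}K_4(p^{-1}q)\varphi(q)\psi(p)\,d\cH^1(q)\,d\cH^1(p)\le C\|\varphi\|_{L^2(E)}\|\psi\|_{L^2(E)}
\]
for all nonnegative $\varphi,\psi\in L^2(E)$. Passing to a comparable norm changes $K_4$ and $\cH^1$ by bounded factors and leaves the class of regular curves unchanged.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Banach}
S.~Banach, \emph{\"Uber einige Eigenschaften der lakun\"aren trigonometrischen Reihen}, Studia Math. \textbf{2} (1930), 207--220.

\bibitem{CL}
V.~Chousionis and S.~Li, \emph{Nonnegative kernels and $1$-rectifiability in the Heisenberg group}, Anal. PDE \textbf{10} (2017), 1407--1428.

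\bibitem{CLZ}
V.~Chousionis, S.~Li and L.~Zhang, \emph{On singular integrals with non-negative kernels in the Heisenberg group}, arXiv:2605.17680 (2026).

\bibitem{FO}
K.~F\"assler and T.~Orponen, \emph{Singular integrals on regular curves in the Heisenberg group}, J. Math. Pures Appl. \textbf{153} (2021), 30--113; arXiv:1911.03223.

\bibitem{Fournier}
J.~J.~F. Fournier, \emph{An interpolation problem for coefficients of $H^\infty$ functions}, Proc. Amer. Math. Soc. \textbf{42} (1974), 402--408.

\bibitem{Jones}
P.~W. Jones, \emph{Square functions, Cauchy integrals, analytic capacity, and harmonic measure}, in: Harmonic analysis and partial differential equations (El Escorial, 1987), Lecture Notes in Math. 1384, Springer, 1989, 24--68.

\bibitem{Juillet}
N.~Juillet, \emph{A counterexample for the geometric traveling salesman problem in the Heisenberg group}, Rev. Mat. Iberoam. \textbf{26} (2010), 1035--1056.

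\bibitem{MMV}
P.~Mattila, M.~S. Melnikov and J.~Verdera, \emph{The Cauchy integral, analytic capacity, and uniform rectifiability}, Ann. of Math. (2) \textbf{144} (1996), 127--136.

\bibitem{MV}
M.~S. Melnikov and J.~Verdera, \emph{A geometric proof of the $L^2$ boundedness of the Cauchy integral on Lipschitz graphs}, Internat. Math. Res. Notices (1995), no.~7, 325--331.

\bibitem{SZ}
R.~Salem and A.~Zygmund, \emph{On a theorem of Banach}, Proc. Nat. Acad. Sci. U.S.A. \textbf{33} (1947), 293--295.

\bibitem{Zhang}
L.~Zhang, \emph{Sharp boundedness criteria for nonnegative kernels on regular curves in the Heisenberg group}, arXiv:2610.27730 (2026).

\bibitem{Zygmund}
A.~Zygmund, \emph{Trigonometric series}, 2nd ed., Vol.~I, Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
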